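\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbf T}\newcommand{\CN}{\mathcal N}\newcommand{\CV}{\mathcal V}
\newcommand{\CK}{\mathcal K}\newcommand{\CL}{\mathcal L}\newcommand{\CZ}{\mathcal Z}
\newcommand{\fs}{\mathfrak s}\newcommand{\fg}{\mathfrak g}\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}\newcommand{\e}{\mathrm e}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp error terms in weak approximation for quadrics]{Sharp error terms in quantitative weak approximation for projective quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

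\begin{document}
\begin{abstract}
We count rational points of height at most $B$ on a smooth quadric of dimension at least three in an adelic neighbourhood of real radius $R^{-1}$ and level $L$. The relative error is $O((LR)^2/B)$, up to logarithms in dimensions three and four. This is best possible, and it gives the exact range of uniform equidistribution. We also bound the error at each adelic centre in terms of its Diophantine properties. For non-split quadrics of dimension at least five, and levels supported on a fixed set of primes, this determines the order of the discrepancy with respect to polytopes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article concerns the rate at which rational points on a quadric equidistribute in small adelic neighbourhoods. Let $n\geq4$, let $F\in\Z[x_0,\dots,x_n]$ be a non-degenerate quadratic form, and suppose that the quadric $V=(F=0)\subseteq\mathbb P^n$ has a rational point. The points of height at most $B$ then equidistribute with respect to Peyre's Tamagawa measure \cite{Pe}.

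Huang, Schindler and Shute \cite[Theorem 1.1]{HSS} proved that this persists in neighbourhoods of real radius $R^{-1}$ and level $L$, provided that $(LR)^2\ll B^{1-\tau}$ for a fixed $\tau>0$. Up to a factor $B^\eps$, their relative error is
\begin{equation}\label{old}
B^{-\frac{(n-3)\tau}{5n-7}}\quad(n\geq5),\qquad B^{-\frac{2\tau}{17}}\quad(n=4).
\end{equation}
We replace \eqref{old} by the optimal $B^{-\tau}$ for every $n\geq4$, and we determine what happens at the endpoint $\tau=0$. We then pass beyond that endpoint, using Diophantine properties of the centre.

\subsection{Main result for the projective quadric}
We keep the setting of \cite{HSS}. Given $\xi\in V(\R)$, choose real coordinates $t=Mx$ in which $\xi=[1:0:\dots:0]$ and $F=t_0t_1+F_2(t_2,\dots,t_n)$. The height is $H([x])=\max|t_i|$ for primitive $x\in\Z^{n+1}$. Fix a box $U_0=\prod_{j=2}^n[a_j,b_j]$ with $a_j<b_j$, and let $\mathcal U\subseteq V(\R)$ be defined by $R(t_2/t_0,\dots,t_n/t_0)\in U_0$. Fix $R_0\geq1$ such that $\max|t_i|=|t_0|$ on $\mathcal U$ whenever $R\geq R_0$.

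For $p\mid L$ let $\Lambda_p=[\lambda_p]$, where $\lambda_p\in\Z_p^{n+1}$ is a primitive zero of $F$. Let $\mathcal D$ be the set of finite adelic points congruent to $\Lambda=(\Lambda_p)$ modulo $L$. With $\omega^V$ the Tamagawa measure attached to $H$, put
\[
\CN_V=\#\{P\in V(\Q)\cap(\mathcal U\times\mathcal D):H(P)\leq B\},\qquad
\mathcal M_V=\frac{B^{n-1}}{n-1}\,\omega^V(\mathcal U\times\mathcal D).
\]
Let $k$ be the Witt index of $F$ over $\Q$. We call $V$ \emph{split} if $k=\lfloor(n+1)/2\rfloor$. Put $\epsilon_V=1$ if $V$ is split and $n\in\{4,5\}$, and $\epsilon_V=0$ otherwise. Finally let
\[
\CL(y)=1\quad(n\geq6),\qquad \CL(y)=\log^{10}(2+y)\quad(n=4,5).
\]

\begin{theorem}\label{A}
Uniformly for $R\geq R_0$, $L\geq1$, $\Lambda$ and $B\geq(LR)^2$, we have
\[
\frac{\CN_V}{\mathcal M_V}-1\ll\frac{(LR)^2}{B}\left(\CL\Big(\frac B{(LR)^2}\Big)+\epsilon_V\log B\right).
\]
\end{theorem}

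\begin{theorem}\label{B}
For every $V$ there are $\xi,M,U_0$ with the following properties.
\begin{enumerate}
\item Let $R=R_0$. For suitable $\Lambda$ and all integers $L,j\geq1$, we have $|\CN_V/\mathcal M_V-1|\gg L^2/B$ for some $B\in[jL^2,(j+1)L^2)$.
\item If $n\in\{4,5\}$, the uniform bound $\CN_V/\mathcal M_V-1\ll(LR)^2/B$ is false.
\item If $\epsilon_V=1$, $L=1$, $B/R^2\to\infty$ and $B/R^2\ll\log B$, then $\liminf\CN_V/\mathcal M_V>1$.
\end{enumerate}
\end{theorem}

Thus the range of uniform equidistribution is $B/(LR)^2\to\infty$, except on split quadrics of dimension three and four, where it is $B/((LR)^2\log B)\to\infty$.

\subsection{Main result for the affine cone}
Write $m=n+1$ and $\langle x,y\rangle=F(x+y)-F(x)-F(y)$. We measure the Diophantine properties of $(\xi,\Lambda)$ by means of the lattice
\[
\Gamma=\{x\in\Z^m: x\in\Z_p\lambda_p+L\Z_p^m\text{ and }\langle x,\lambda_p\rangle\in L^2\Z_p\text{ for all }p\mid L\}
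\]
and the norm $\|x\|_R=\max(|t_0|,R^2|t_1|,R|t_2|,\dots,R|t_n|)$. Let $\beta_1\geq\dots\geq\beta_m$ be the successive minima, in \emph{decreasing} order. Lemma \ref{red} will show that $LR\ll\beta_1\ll(LR)^2$. Put $\nu=\lfloor n/2\rfloor-1$. Define $\Delta=\beta_1/B$ if $V$ is not split, and
\[
\Delta=\frac{\beta_1}B+\frac{\beta_1\cdots\beta_\nu}{B^\nu}\log\Big(2+\frac B{LR}\Big)+\frac{\beta_1\cdots\beta_k}{B^\nu(LR)^{k-\nu}}\qquad\text{if $V$ is split.}
\]

Let $\sigma_v$ be the Leray measure $dx/dF$ on the zeros of $F$ in $\Q_v^m$. Let $C_p$ be the set of primitive zeros in $\Z_p^m$, required to lie in $\Z_p^\times\lambda_p+L\Z_p^m$ if $p\mid L$. Put $s(x)=B^{-1}(t_0,R^2t_1,Rt_2,\dots,Rt_n)$. For $\Omega\subseteq\R^m$ set
\[
\CN(\Omega)=\#\{x\in\Z^m:s(x)\in\Omega,\ x\in C_p\text{ for all }p\},\qquad
\CV(\Omega)=\sigma_\infty(s^{-1}\Omega)\prod_p\sigma_p(C_p).
\]
Fix $J\geq2$. Let $\mathcal P$ be the family of sets cut out of $[-J,J]^m$ by at most $J$ affine inequalities, strict or not. The \emph{discrepancy} is
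\[
\mathfrak D=\CV_0^{-1}\sup_{\Omega\in\mathcal P}|\CN(\Omega)-\CV(\Omega)|,\qquad\CV_0=\frac{\varphi(L)}L\Big(\frac B{LR}\Big)^{n-1}.
\]
For large $J$, the conditions $0<s_0\leq1$ and $a_js_0\leq s_j\leq b_js_0$ define a set $\Omega_0\in\mathcal P$ with $\CN(\Omega_0)=\CN_V$. We have $\CV(\Omega_0)=\mathcal M_V$, by the expression of $\omega^V$ in terms of Leray measures \cite[\S5.4]{Pe}; see also \cite[\S7.3]{HSS}.

\begin{theorem}\label{C}
For all $R\geq1$, $L$, $\Lambda$ and $B>0$ we have $\mathfrak D\gg\min(1,\beta_1/B)$. If $B\geq\beta_1$, then
\[
\mathfrak D\ll_\eps\operatorname{rad}(L)^\eps\,\Delta\,\CL(1/\Delta),
\]
and the same bound holds for $\CN_V/\mathcal M_V-1$ when $R\geq R_0$.
\end{theorem}

In particular, suppose that $V$ is not split and that $L$ is composed of primes from a fixed finite set. Then $\mathfrak D\to0$ if and only if $B/\beta_1\to\infty$. If also $n\geq6$, then $\mathfrak D\asymp\beta_1/B$ for all $B\geq\beta_1$.

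\begin{corollary}\label{D}
Let $S\ni\infty$ be a finite set of places, and fix $\xi_v\in V(\Q_v)$ for $v\in S$. Take $\xi=\xi_\infty$ and $\Lambda_p=\xi_p$, with $L$ composed of primes in $S$. For almost every $(\xi_v)$ and every $\eps>0$, as $B\to\infty$,
\[
\CN_V=\mathcal M_V\big(1+O_{\eps,(\xi_v)}(LR/B^{1-2\eps})\big)\qquad\text{for }LR\leq B^{1-\eps}.
\]
The same holds if every $\xi_v$ is algebraic and lies on no linear subspace of $V$ defined over $\Q$, points included.
\end{corollary}

\subsection{Comparison with earlier work and further comments}
The closest earlier work is \cite{HSS}. It improved on Browning--Loughran \cite{BL}, using a level-lowering device related to that of Sardari \cite{Sa}. For the real place on spheres and ellipsoids see Kelmer--Yu \cite{KY,KY2} and Burrin--Gr\"obner \cite{BuG}.

It is suggested in \cite[\S1.3]{HSS} that a longer range should be available at suitable centres. Huang--de Saxc\'e \cite[Theorem 1.1]{HdS} confirmed this for $L=1$ and $R=B^\theta$ with $\theta<1$, at almost all real points and at algebraic points as above. Their theorem is an asymptotic equivalence. Corollary \ref{D} adds the finite places and an error term.

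We straighten the neighbourhood by an adelic isometry. At the real place this is the diagonal flow used in \cite{FKMS,KY,HdS}; at the finite places it is Kneser's neighbour construction. We then apply the circle method, with Kloosterman's refinement, in a lopsided box. Weights are written as superpositions of modulated Gaussians, as in \cite{BGHM}. The known decay of Fourier transforms of polytopes \cite{BCT,DLR} then allows smoothing at the finest useful scale. Finally we remove one tangent hyperplane. This yields a second minor arc estimate, and isolates the extra terms in the split case.

The exponent $10$ and the factor $\operatorname{rad}(L)^\eps$ have not been optimised. For split quadrics we do not prove that $\Delta$ is a lower bound at every centre.

\subsection{Organisation of the article}
Section \ref{s2} reduces the problem to Proposition \ref{core}. Sections \ref{s3} and \ref{s4} estimate the integrals and exponential sums, and Sections \ref{s5} and \ref{s6} treat the minor and major arcs. Theorems \ref{A} and \ref{C} are proved in Section \ref{s7}. The appendix contains the proofs of Theorem \ref{B} and Corollary \ref{D}.

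\subsection{Notation and conventions}
Implied constants may depend on $F,U_0,J,\eps$ and on a bound for the entries of $M^{\pm1}$. By compactness, $M$ can be chosen so that they are uniform in $\xi$. We write $\e(x)=\exp(2\pi ix)$, and $\omega(q)$ for the number of primes dividing $q$. A starred sum runs over reduced residues. Leray measures of other forms are also denoted by $\sigma_v$.

A lattice with successive minima $\mu_i$ has $O(\prod_i(1+\rho/\mu_i))$ points in a ball of radius $\rho$. This is the true order if the ball is centred at $0$. We use both facts freely.

\section{Set-up for the circle method}\label{s2}

\subsection{Considerations for the local conditions}
Let $S_0$ be a finite set of primes, depending only on $F$, which contains $2$ and the primes of bad reduction. For $p\mid L$ choose a zero $\lambda'_p$ of $F$ with $\langle\lambda_p,\lambda_p'\rangle=1$ and $|\lambda'_p|_p\ll1$, integral if $p\notin S_0$. Write $x=a\lambda_p+b\lambda_p'+w$ with $w\in\{\lambda_p,\lambda_p'\}^\perp$, so that $F(x)=ab+F(w)$. Define isometries
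\[
g_px=La\lambda_p+L^{-1}b\lambda_p'+w,\qquad g_\infty=M^{-1}\operatorname{diag}(R^{-1},R,1,\dots,1)M.
\]
Put $g_p=1$ for $p\nmid L$, and $C_p'=L^{-1}g_pC_p$ for all $p$.

\begin{lemma}\label{loc}
If $p\mid L$ and $p\notin S_0$, then $C_p'$ is the set of zeros in $\Z_p^m$ with $a\in\Z_p^\times$, and $\sigma_p(C_p')=1-1/p$. If $p\in S_0$, then $C_p'$ is the set of zeros in a union of cosets of $p^l\Z_p^m$ in $p^{-l}\Z_p^m$, where $l\ll1$, and $\sigma_p(C'_p)\asymp1$.
\end{lemma}
\begin{proof}
If $p\in S_0$ and $\operatorname{ord}_pL$ is bounded, there are finitely many possible sets $C_p$ and $g_p^{\pm1}$ is bounded, so the claim is clear. In the remaining cases let
\[
\mathcal A_p=(\Z_p^m+\Q_p\lambda_p)\cap\{\lambda_p,\lambda_p'\}^\perp .
\]
This lattice is bounded and contains $\Z_p^m\cap\{\lambda_p,\lambda_p'\}^\perp$, with equality if $p\notin S_0$.

If $x\in C_p$, then $a$ is a unit and $|w|_p\ll|L|_p$. Hence $|b|_p=|F(w)|_p\ll|L|_p^2$, so $b\lambda_p'\in L\Z_p^m$ and $w\in L\mathcal A_p$. Here the implied constants are $1$ if $p\notin S_0$. Conversely, the same bound on $b$ shows that a zero with $a\in\Z_p^\times$ and $w\in L\mathcal A_p$ lies in $C_p$. Therefore
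\begin{equation}\label{Cp}
C_p'=\{F=0,\ a\in\Z_p^\times,\ w\in\mathcal A_p\}.
\end{equation}
On this set $\sigma_p$ is $da\,dw$, up to a factor which is $\asymp1$ and equals $1$ for $p\notin S_0$.
\end{proof}

At all other primes $\sigma_p(C_p')=1+O(p^{-2})$. The measure $\sigma_v$ is invariant under isometries and homogeneous of degree $m-2$, and $s(x)=\frac{LR}BMg_\infty(x/L)$. The product formula therefore gives
\begin{equation}\label{vol}
\CV(\Omega)\asymp\sigma_\infty(M^{-1}\Omega)\,\CV_0,\qquad\mathcal M_V\asymp\CV_0.
\end{equation}

\subsection{Reduction to a standard form}
Fix $\iota\in\operatorname{GL}_m(\Q)$ with $F=Q\circ\iota$, where
\[
Q(y)=u_1v_1+\dots+u_kv_k+Q_0(y''),\qquad y=(u_1,v_1,\dots,u_k,v_k,y''),
\]
and $Q_0$ is integral and anisotropic over $\Q$. An \emph{admissible triple} $(\T,\chi,Y)$ consists of the following data.
\begin{itemize}
\item A matrix $\T=\operatorname{diag}(T^2/X_1,X_1,\dots,T^2/X_k,X_k,T,\dots,T)$ with $0<X_1\leq\dots\leq X_k\leq T$. Thus $Q(\T s)=T^2Q(s)$ and $\det\T=T^m$.
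\item A function $\chi=\prod_{p\mid NK}\chi_p:\Z^m\to\{0,1\}$, where $N$ is fixed and $K$ is squarefree and coprime to $N$. For $p\mid N$, the factor $\chi_p$ is periodic modulo the $p$-part of $N$. For $p\mid K$, it is the indicator of $p\nmid\mathbf b\cdot y$, for a vector $\mathbf b\in\Z^m$ with $\gcd(\mathbf b,K)=1$.
\item A number $Y>0$ such that, with $\CK=N^{-1}\Z^m+\Z\mathbf b/K$, every sublattice of $\T\CK$ of rank $j\geq1$ has covolume at least $YT^{j-1}$.
\end{itemize}
We write $X=X_1$, $\fs=\varphi(K)/K$ and $K'=\gcd(K,\mathbf b_1)$, and we set $X_2=T$ if $k=1$. Apply the last condition to the span of the $v_1,\dots,v_j$-axes, to the full lattice, and to the sublattice with first coordinate zero. This gives
\begin{equation}\label{cons}
X_1\cdots X_j\geq YT^{j-1}\ \ (j\leq k),\qquad X_2\geq\sqrt{YT},\qquad K\leq T/Y,\qquad K'\leq X/Y.
\end{equation}

\begin{lemma}\label{red}
There are a rational similitude $x\mapsto y$ from $F$ to $Q$ and an admissible triple, with $K=\prod_{p\mid L,\,p\notin S_0}p$, such that:
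\begin{enumerate}
\item $T\asymp B/(LR)$, $X_i\asymp B/\beta_i$ and $Y\asymp B/(LR)^2$, with $X\geq B/\beta_1$ and $Y\geq B/(LR)^2$;
\item $\T^{-1}y=As(x)$, where $A^{\pm1}$ is bounded and $A[-J,J]^m\subseteq[-\frac14,\frac14]^m$;
\item a rational zero $x$ lies in every $C_p$ if and only if $y\in\Z^m$, $\chi(y)=1$, and $p\nmid y$ for all $p\nmid NK$;
\item the line corresponding to the $u_1$-axis contains a zero $x\in\Gamma$ with $\|x\|_R\asymp(LR)^2/\beta_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use reduction theory \cite{Bo,Go} in the following form. There is a compact set $\mathcal C\subseteq\operatorname O_Q(\mathbf A_\Q)$ such that each element of $\operatorname{SO}_Q(\mathbf A_\Q)$ equals $c\mathbf a\gamma$, with $c\in\mathcal C$, $\gamma\in\operatorname O_Q(\Q)$ and
\[
\mathbf a=\operatorname{diag}(\alpha_1,\alpha_1^{-1},\dots,\alpha_k,\alpha_k^{-1},1,\dots,1)\in\operatorname{SO}_Q(\R),\qquad\alpha_i>0.
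\]
Permuting coordinates, we may assume that $\alpha_1\leq\dots\leq\alpha_k\leq1$. Enlarge $S_0$ so that $\iota$ and $\mathcal C$ lie in $\operatorname{GL}_m(\Z_p)$ for $p\notin S_0$. Write $\iota(g_v)\iota^{-1}=c\mathbf a\gamma$ and put
\[
y=N_0L^{-1}\gamma\iota x,\qquad T=C_0B/(LR),\qquad\T=T\mathbf a^{-1}.
\]
Here $N_0$ is a large fixed power of $\prod_{p\in S_0}p$, and $C_0$ is a large constant.

We have $s(x)=C_0N_0^{-1}M\iota^{-1}c_\infty\T^{-1}y$, which gives (2). Next, $x\in C_p$ if and only if $y\in N_0c_p^{-1}\iota C'_p$. So Lemma \ref{loc} gives (3), with $N$ a fixed power of $N_0$ and $\mathbf b\cdot y\equiv\langle\iota^{-1}c_py,\lambda_p'\rangle\bmod p$ for $p\mid K$.

The lattice $L^{-1}g_p(\Gamma\otimes\Z_p)$ equals $\Z_p^m$ for $p\notin S_0$, and is commensurable to it with bounded indices otherwise. Hence the image of $\Gamma$ is commensurable to $\Z^m$ with bounded indices. Since $\|x\|_R\asymp B|\T^{-1}y|$, we obtain $\beta_i\asymp B/X_i$ for $i\leq k$, and also (4).

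It remains to find $Y$. Let $\Gamma_0=\{x\in\Z^m:\langle x,\lambda_p\rangle\in L\Z_p\text{ for }p\mid L\}$, which has index at most $L$ in $\Z^m$. For $x\in\Gamma_0$ the vector $g_px$ is bounded, and is integral if $p\notin S_0$. Its $\lambda_p$-coordinate is divisible by $p$ if $p\mid K$. So for some fixed integer $N_1$, the lattice $N_1\gamma\iota\Gamma_0$ lies in the dual $\CK^*=\{y\in N\Z^m:K\mid\mathbf b\cdot y\}$. Dualising,
\[
\T\CK\subseteq TN_1^{-1}(c_\infty^{-1}\iota g_\infty)^{-t}\,\Gamma_0^*.
\]
Every non-zero sublattice of $\Gamma_0^*$ has covolume at least $1/L$, because $[\Gamma_0^*:\Z^m]\leq L$. The matrix $g_\infty^{-t}$ multiplies volumes of any dimension by $\gg1/R$. We may thus take $Y\asymp T/(LR)$. Enlarging $C_0$ gives the two inequalities in (1).
\end{proof}

\subsection{Counting off a tangent hyperplane}
For an admissible triple put $\fS=\prod_p\int_{\Z_p^m}\chi_p\,d\sigma_p$, where $\chi_p=1$ for $p\nmid NK$. Let $\varrho=1$ if $m\geq6$, and $\varrho=\min(1+X^{1/2},T/X_2)$ if $m=5$. Put
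\[
E=\min\left(\frac{\CL(Y)}Y,\ K^\eps\frac{\varrho\,\CL(X)}X\right).
\]

\begin{proposition}\label{core}
Let $\Omega$ be cut out of $[-\frac14,\frac14]^m$ by $O(1)$ affine inequalities. Then
\[
\sum_{\substack{y\in\Z^m\cap\T\Omega\\Q(y)=0,\ v_1\neq0}}\chi(y)=\fS\,\sigma_\infty(\Omega)T^{m-2}+O(\fs T^{m-2}E).
\]
\end{proposition}

\subsection{Choice of weight functions}
Until the end of Section \ref{s6} we assume that $X\geq4$. Describe $\Omega^+=\Omega\cap\{v_1\geq1/X\}$ by $O(1)$ inequalities $\ell_j\leq\rho_j$ or $\ell_j<\rho_j$. Here the $\ell_j$ are linear forms of norm one, and the list includes the faces of the cube and the condition $v_1\geq1/X$.

Put $\delta=1/(3X)$. Dilate a fixed smooth probability density so that it is supported in the open ball of radius $\delta$. Let $f^\pm$ be its convolution with the indicator of $\{\ell_j\leq\rho_j\pm\delta\text{ for all }j\}$. Then $f^-\leq1_{\Omega^+}\leq f^+$. Both functions are supported in $[-1,1]^m$ and \emph{vanish on $v_1=0$}. Their difference is supported on the slabs $|\ell_j-\rho_j|\leq2\delta$.

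Let $f$ be either of them, and define $h$ by $f(s)=h(s)\exp(-\pi|s|^2)$.

\subsection{Dissection and Poisson summation}
For $\kappa\in\CK$ let $d_\kappa$ be its order in $\CK/N^{-1}\Z^m\cong\Z/K\Z$, and put $w(\kappa)=1/\varphi(d_\kappa)$. The evaluation of Ramanujan sums gives
\[
\chi(y)=\sum_{\kappa\in\CK/\Z^m}\hat\chi(\kappa)\e(\kappa\cdot y),\qquad|\hat\chi(\kappa)|\leq\fs\,w(\kappa).
\]
For each $d\mid K$, the classes with $d_\kappa=d$ have total weight $N^m$. We shall evaluate
\[
\CN_f=\sum_{Q(y)=0}\chi(y)f(\T^{-1}y)=\sum_\kappa\hat\chi(\kappa)\int_0^1S_\kappa(\alpha)\,d\alpha,
\]
where $S_\kappa(\alpha)=\sum_{y\in\Z^m}f(\T^{-1}y)\e(\alpha Q(y)+\kappa\cdot y)$. Given a reduced fraction $a/q$, write $\alpha=a/q+\vartheta/T^2$ and $r=\sqrt{1+\vartheta^2}$. The following smooth Farey dissection avoids the logarithm usually lost in Kloosterman's refinement.

\begin{lemma}\label{farey}
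There are functions $\psi_{a/q}\geq0$ with $\sum_{a/q\in\Q}\psi_{a/q}(\alpha)=1$, such that $\psi_{a/q}=1$ for $qr\leq T/2$ and $\psi_{a/q}=0$ for $qr\geq2T$. Moreover
\[
\psi_{a/q}(\alpha)=\sum_{l\in\Z}\psi_l(q,\vartheta)\e(l\bar a/q),\qquad\psi_l(q,\vartheta)\ll(1+|l|)^{-2}.
\]
\end{lemma}
\begin{proof}
Let $\phi\geq0$ be smooth, equal to $0$ on $(0,\frac12]$ and to $1$ on $[\frac{\sqrt3}2,\infty)$. On the upper half-plane put $\psi(z)=\phi(\Im z)/\sum_\gamma\phi(\Im\gamma z)$, where $\gamma$ runs over the cosets of the stabiliser of $\infty$ in $\operatorname{SL}_2(\Z)$. The denominator is invariant and at least $1$. So $\psi$ is smooth and $1$-periodic, it equals $1$ for $\Im z\geq2$, and $\sum_\gamma\psi(\gamma z)=1$.

Take $z=\alpha+i/T^2$. The trivial coset contributes nothing. The others correspond to the fractions $a/q$, with $\gamma z\equiv-\bar a/q-T^2q^{-2}(\vartheta+i)^{-1}\bmod1$ and $\Im\gamma z=T^2/(qr)^2$. Now expand $\psi$ as a Fourier series in $\Re z$.
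\end{proof}

Put
\[
G(a,q;c)=q^{-m}\sum_{b\bmod q}\e\Big(\frac{aQ(b)-c\cdot b}q\Big),\qquad I(\vartheta,\eta)=\int_{\R^m}f(s)\e(\vartheta Q(s)+\eta\cdot s)\,ds.
\]
Poisson summation gives
\begin{equation}\label{poisson}
\CN_f=T^{m-2}\sum_{q\geq1}\int_\R\ \sideset{}{^*}\sum_{a\bmod q}\psi_{a/q}\sum_{\kappa\in\CK/\Z^m}\hat\chi(\kappa)\sum_{c\in\Z^m}G(a,q;c)\,I\Big(\vartheta,\frac{\T(q\kappa+c)}q\Big)d\vartheta.
\end{equation}
We call $\kappa'=q\kappa+c\in\CK$ the \emph{frequency} of a term. The \emph{major arcs} are given by $qr\leq X/2$ and the \emph{minor arcs} by $qr>X/2$.

\section{The oscillatory integrals}\label{s3}

Diagonalising $Q$ orthogonally, we find $c_0>0$ such that
\begin{equation}\label{gauss}
\int_{\R^m}\exp(-\pi|s|^2)\e(\vartheta Q(s)+\eta\cdot s)\,ds\ll r^{-m/2}\exp(-c_0|\eta|^2/r^2).
\end{equation}
Fourier inversion for $h$ then yields
\begin{equation}\label{Phi}
I(\vartheta,\eta)\ll r^{-m/2}\Phi_r(\eta),\qquad\Phi_r(\eta)=\int_{\R^m}|\hat h(\zeta)|\exp(-c_0|\zeta+\eta|^2/r^2)\,d\zeta.
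\end{equation}
Recall also that $\int_\R I(\vartheta,0)\,d\vartheta=\int f\,d\sigma_\infty$, and likewise for any Schwartz function.

\begin{lemma}\label{slab}
Uniformly for linear forms $\ell$ of norm one, $\rho\in\R$ and $\delta>0$, we have $\sigma_\infty\{s\in[-1,1]^m:|\ell(s)-\rho|\leq\delta\}\ll\delta$.
\end{lemma}
\begin{proof}
Majorise the indicator by a multiple of $\exp(-\pi|s|^2)\exp(-\pi(\ell(s)-\rho)^2/\delta^2)$, and write the second factor as a Fourier integral. By \eqref{gauss} the measure is $\ll\delta\int r^{1-m/2}d\vartheta\ll\delta$, since $m\geq5$.
\end{proof}

\begin{lemma}\label{poly}
Let $\Psi(x)=(1+|x|)^{-1}(1+|x|/X)^{-1}$. There are $O(1)$ orthonormal bases $(n_j)$ of $\R^m$ such that $\hat h(\zeta)\ll\sum_{(n_j)}\prod_j\Psi(\zeta\cdot n_j)$. Consequently $\|\hat h\|_1\ll\log^mX$, and for $r\leq X$ we have
\begin{equation}\label{Phi2}
\Phi_r(\eta)\ll\log^m(2r)\sum_{(n_j)}\prod_{j=1}^m\Big(1+\frac{|\eta\cdot n_j|}r\Big)^{-1}\Big(1+\frac{|\eta\cdot n_j|}X\Big)^{-1}.
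\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal F$ be a face of the polytope defining $f$, and let $\pi_{\mathcal F}$ be the orthogonal projection onto its direction space. The Fourier transform of the surface measure of $\mathcal F$ is $O(1)$. By the divergence theorem it is also at most $|\pi_{\mathcal F}\zeta|^{-1}$ times the sum of the absolute values of the transforms of the facets of $\mathcal F$. By induction, the transform of the polytope is
\[
\ll\sum_{\mathcal F_0\subset\dots\subset\mathcal F_m}\ \prod_{j=1}^m(1+|\pi_{\mathcal F_j}\zeta|)^{-1}.
\]
For each flag choose an orthonormal basis with $n_j$ parallel to $\mathcal F_j$. The mollifier supplies a factor $(1+|\zeta|/X)^{-m}$, so $\hat f$ obeys the first bound. Now $\hat h$ is the convolution of $\hat f$ with a fixed Schwartz function, and $\Psi(x+y)\leq\Psi(x)(1+|y|)^2$. Hence $\hat h$ obeys it too.

For \eqref{Phi2}, consider $\int\Psi(x)\exp(-c_0(x+y)^2/r^2)\,dx$. It is $O(\log2r)$ if $|y|\leq r$. If $|y|>r$, the range $|x|\geq|y|/2$ contributes $O(r\Psi(y))$. The other range contributes
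\[
\ll\exp(-c_0y^2/4r^2)\log(2+|y|)\ll(r/|y|)^2\log2r.
\]
As $r\leq X$, each of these bounds is $\ll\log(2r)(1+|y|/r)^{-1}(1+|y|/X)^{-1}$.
\end{proof}

\section{Quadratic exponential sums}\label{s4}

\subsection{Summing over $a$}
For odd $m$, let $q_\flat$ be the product of the odd primes $p\,\|\,q$ at which $Q$ is non-degenerate. For even $m$, let $q_\flat=1$. Put $\fg(q)=2^{\omega(q)}q\,q_\flat^{-1/2}$.

\begin{lemma}\label{kloo}
Fix $q$ and $\vartheta$. Take any set of pairs $(\kappa,c)$ whose frequencies lie in a set $\CK'$. Its contribution to the integrand in \eqref{poisson}, with or without the factor $\psi_{a/q}$, is
\begin{equation}\label{star}
\ll\fs\,\fg(q)(qr)^{-m/2}\sum_{\kappa'\in\CK'}w(\kappa')\Phi_r(\T\kappa'/q).
\end{equation}
Moreover, for $Z\geq1$,
\begin{equation}\label{avg}
\sum_{q\leq Z}\frac{\fg(q)}q\ll Z^{m/2-1-\nu}\log^32Z,\qquad\sum_q\int_{Z<qr\leq2Z}\frac{\fg(q)\,d\vartheta}{(qr)^{m/2}}\ll Z^{-\nu}\log^32Z.
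\end{equation}
\end{lemma}
\begin{proof}
We claim that, uniformly in $l$ and $c$,
\[
\sideset{}{^*}\sum_{a\bmod q}\e(l\bar a/q)G(a,q;c)\ll q^{1-m/2}q_\flat^{-1/2}.
\]
By the Chinese remainder theorem, this sum factors into sums of the same shape modulo $q/q_\flat$ and modulo each $p\mid q_\flat$. For the first factor we use the standard bound $G(a,q;c)\ll q^{-m/2}$. For $p\mid q_\flat$, completing the square gives $G(a,p;c)=up^{-m/2}(\frac ap)\e(l'\bar a/p)$, where $|u|=1$ and $u,l'$ do not depend on $a$. The sum over $a$ is then a Gauss sum of modulus at most $\sqrt p$. This proves the claim.

For given $\kappa'$, the classes $\kappa$ with $q\kappa\equiv\kappa'\bmod\Z^m$ have total weight at most $N^m2^{\omega(q)}w(\kappa')$, as one checks prime by prime. Together with Lemma \ref{farey} and \eqref{Phi}, this gives \eqref{star}.

For even $m$, the first sum in \eqref{avg} is $O(Z\log2Z)$. For odd $m$, write $q=q_\flat q'$, where $q'$ is squarefull apart from finitely many primes. The sum is then
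\[
\ll\sum_{q'\leq Z}2^{\omega(q')}(Z/q')^{1/2}\log2Z\ll Z^{1/2}\log^32Z.
\]
The second estimate follows, since $\vartheta$ is confined to a set of measure $O(Z/q)$.
\end{proof}

\subsection{Counting frequencies}
Put $\Pi(Z)=\prod_{i=2}^k(1+Z/X_i)$. Taking the supremum over balls $\mathcal B$ of radius $X$, define
\[
W=\sup_{\mathcal B}\sum_{\T\kappa\in\mathcal B}w(\kappa)+\sum_{0<|\T\kappa|\leq X}\frac{Xw(\kappa)}{|\T\kappa|}\geq1.
\]
Here and in the next lemma $\kappa$ runs over $\CK$.

\begin{lemma}\label{freq}
Let $D>0$, and let $\mathcal B$ be a ball of radius $Z\in[X/2,2T]$. Then
\[
\sum_{\T\kappa\in\mathcal B,\ d_\kappa\leq D}w(\kappa)\ll\min(D,K^\eps)\frac ZX\Pi(Z),\qquad\sum_{\T\kappa\in\mathcal B,\ d_\kappa>D}w(\kappa)\ll D^{-1/2}\frac ZY.
\]
Moreover $W\ll\min(K^\eps,(X/Y)^{4/5})$.
\end{lemma}
\begin{proof}
Each coset of $\T\Z^m$ has $O(Z\Pi(Z)/X)$ points in $\mathcal B$, which gives the first bound. By admissibility, the product of the $j$ smallest minima of $\T\CK$ is at least $YT^{j-1}$. So a ball of radius $\rho\leq2T$ contains $O(1+\rho/Y)$ points of $\T\CK$. Since $\varphi(d)\gg d^{1/2}$, the second bound follows.

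For $d\mid K$, the lattice $\{\T\kappa:d_\kappa\mid d\}$ has $O(d)$ points in any ball of radius $X$. It therefore has $O(d\rho/X)$ non-zero points of length at most $\rho\leq X$, and it has none shorter than $X/(Nd)$. Thus the $\kappa$ with $d_\kappa=d$ contribute $\ll d\log(2d)/\varphi(d)\ll d^\eps$ to $W$. Summing over $d\mid K$ gives $W\ll K^\eps$.

Non-zero points of $\T\CK$ have length at least $Y$. So the $\kappa$ with $d_\kappa>D$ contribute $\ll D^{-1/2}(X/Y)\log(2X/Y)$ to $W$. The others contribute $O(D^{1+\eps})$. Now take $D=(X/Y)^{1/2}$.
\end{proof}

\section{The contribution from the minor arcs}\label{s5}

\begin{proposition}\label{minor}
The minor arcs contribute $O(\fs T^{m-2}E)$ to \eqref{poisson}.
\end{proposition}

In this section all contributions are divided by $\fs T^{m-2}$, and $X/2\leq Z\leq2T$.

\subsection{Two estimates}
Suppose that $qr\asymp Z$, and that $\T\CK'$ has weight at most $W'$ in every ball of radius $Z$. Then the sum in \eqref{star} is $O(W'\|\hat h\|_1)$. Combine this with \eqref{avg} and Lemma \ref{freq}. In the range $Z<qr\leq2Z$, the frequencies with $d_{\kappa'}\leq D$ and with $d_{\kappa'}>D$ contribute respectively
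\begin{equation}\label{P}
\ll Z^{1-\nu}\log^{m+3}Z\cdot\frac{\min(D,K^\eps)\Pi(Z)}X\qquad\text{and}\qquad\ll Z^{1-\nu}\log^{m+3}Z\cdot\frac{D^{-1/2}}Y.
\end{equation}
With $D=K$ in the first bound, or $D=\frac12$ in the second, all frequencies are covered. The next estimate uses the vanishing of $f$ on $v_1=0$.

\begin{lemma}\label{H}
On any set of pairs $(q,\vartheta)$ with $qr>Z$, the classes $\kappa$ with $d_\kappa\leq D$ contribute
\[
\ll\min(D,K^\eps)\,(\log X)^m\,XZ^{1-m/2}\Pi(Z).
\]
\end{lemma}
\begin{proof}
Omit the terms with $v_1=0$ from $S_\kappa$, and then apply Fourier inversion to $h$. With $\eta=\kappa+\T^{-1}\zeta$, we get $S_\kappa(\alpha)=\int\hat h(\zeta)\Theta_1(\alpha)\Theta_2(\alpha)\,d\zeta$, where
\[
\Theta_1(\alpha)=\sum_{v\neq0}\exp(-\pi v^2/X^2)\e(\eta_2v)\sum_{u\in\Z}\exp(-\pi u^2X^2/T^4)\e(u(\alpha v+\eta_1)),
\]
and $\Theta_2$ is the unrestricted Gaussian sum in the other $m-2$ variables.

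By Poisson summation the sum over $u$ is positive. Its mean over $\alpha\in[0,1]$ is $1$, because $v\neq0$. Hence $\int_0^1|\Theta_1|\,d\alpha\ll X$.

Apply Poisson summation to $\Theta_2$, and use \eqref{gauss} and the standard bound for $G$ in $m-2$ variables. For $qr\leq2T$ this gives, uniformly in $\eta$,
\[
\Theta_2(\alpha)\ll T^{m-2}(qr)^{1-m/2}\Pi(qr).
\]
The right side is non-increasing in $qr$, since $k-1\leq m/2-1$. As the $\psi_{a/q}$ form a partition of unity, the lemma follows on integrating over $\zeta$ and summing over $\kappa$.
\end{proof}

\subsection{The bound in terms of $X$}
Lemma \ref{H} with $Z=X/2$ bounds the whole contribution by $K^\eps X^{2-m/2}\log^mX$. This suffices if $m\geq6$. If $m=5$ it gives the first alternative in $\varrho$.

For the second alternative, apply Lemma \ref{H} only to $qr>X^2$, where it gives $K^\eps X^{-1}\log^5X$. Each of the $O(\log X)$ remaining dyadic ranges contributes $\ll K^\eps(\log X)^8\,T/(XX_2)$ by \eqref{P}.

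\subsection{The bound in terms of $Y$}
Split the minor arcs into dyadic ranges $Z<qr\leq2Z$. If $m\geq7$ then $\nu\geq2$, and the second bound in \eqref{P} sums to $O(1/Y)$. Now let $m\in\{5,6\}$, so that $\nu=1$. Note that $\Pi(Z)\ll1$ for $Z\leq X_2$.

\emph{The range $Z\leq\min(X_2,X^{24})$.} Use \eqref{P} with $D=(X/Y)^{2/3}$. The total is
\[
\ll Y^{-1}(Y/X)^{1/3}\log^{10}X\ll\CL(Y)/Y,
\]
because $\log X\leq\log(2+Y)+\log(X/Y)$.

\emph{The range $X^{24}<Z\leq X_2$.} Apply Lemma \ref{H} to the classes with $d_\kappa\leq Z^{4/3}$. For the other classes $d_{\kappa'}\geq d_\kappa/q>Z^{1/3}/2$, and we apply the second bound in \eqref{P}. Since $XY\leq X^2\leq Z^{1/12}$, each dyadic range contributes
\[
\ll(X+Y^{-1})Z^{-1/6}\log^9Z\ll Y^{-1}Z^{-1/12}\log^9Z.
\]
The total is $O(1/Y)$.

\emph{The range $Z>X_2$.} Put $U=T/Y$. By \eqref{cons} we have $K\leq U$ and $X_2\geq Y\sqrt U$, whence
\[
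K^\eps XX_2^{-3/2}\leq K^\eps X_2^{-1/2}\ll Y^{-1/2}U^{-1/5}.
\]
Use either \eqref{P}, or Lemma \ref{H} with $X_2$ in place of $Z$. The total is
\[
\ll Y^{-1}\min(1,Y^{1/2}U^{-1/5})\log^{10}T.
\]
If $U\leq(2+Y)^5$, then $\log^{10}T\ll\CL(Y)$. Otherwise the minimum is at most $U^{-1/10}$, and $T\leq U^2$. In both cases we obtain $O(\CL(Y)/Y)$. This proves Proposition \ref{minor}.\qed

\section{The contribution from the major arcs}\label{s6}

\begin{proposition}\label{major}
The major arcs contribute $\fS T^{m-2}\int f\,d\sigma_\infty+O(\fs T^{m-2}E)$ to \eqref{poisson}.
\end{proposition}
\begin{proof}
By Lemma \ref{freq} we have $W\CL(X)/X\ll E$, so it suffices to obtain an error $O(\fs T^{m-2}W\CL(X)/X)$.

\emph{Non-zero frequencies.} We claim that, for $qr\leq X$,
\begin{equation}\label{nz}
\sum_{\kappa'\neq0}w(\kappa')\Phi_r(\T\kappa'/q)\ll W\frac{qr}X\log^m(2q)\log^m(2r).
\end{equation}
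Fix a basis in \eqref{Phi2}, and let $\eta_j$ be the coordinates of $\eta=\T\kappa'$ in it. We must sum the products
\[
\prod_j\Big(1+\frac{|\eta_j|}{qr}\Big)^{-1}\Big(1+\frac{|\eta_j|}{qX}\Big)^{-1}.
\]
If $|\eta|\leq X$, the product is $O(qr/|\eta|)$, and the weighted sum is $O(Wqr/X)$. If $|\eta|>X$, then some $|\eta_j|\gg X$, and the product is
\[
\ll\frac{qr}X\prod_j\Big(1+\frac{|\eta_j|}X\Big)^{-1}\Big(1+\frac{|\eta_j|}{qX}\Big)^{-1}.
\]
Tile $\R^m$ by cubes of side $X$, each of which has weight $O(W)$. Since $\sum_{l\in\Z}(1+|l|)^{-1}(1+|l|/q)^{-1}\ll\log2q$, we obtain \eqref{nz}.

By \eqref{star}, the non-zero frequencies therefore contribute
\[
\ll\fs T^{m-2}\frac WX\sum_{q\leq X}\fg(q)q^{1-m/2}\log^m(2q)\int_\R r^{1-m/2}\log^m(2r)\,d\vartheta.
\]
The integral converges. By \eqref{avg}, the terms with $q\asymp Z$ sum to $O(Z^{1-\nu}\log^{m+3}2Z)$. So the sum over $q$ is $O(\CL(X))$.

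\emph{The zero frequency.} On the major arcs $\psi_{a/q}=1$. The sum of $\hat\chi(\kappa)G(a,q;c)$ over $q\kappa+c=0$ is the mean value $\mathcal G(a/q)$ of the periodic function $\chi(y)\e(aQ(y)/q)$. By \eqref{star} and \eqref{avg}, extending to all $(q,\vartheta)$ costs $O(\fs T^{m-2}X^{-\nu}\log^{m+3}X)$, which is acceptable.

The completed integral is $\int f\,d\sigma_\infty$. The completed series $\sum_q\sum^*_a\mathcal G(a/q)$ has terms $O(\fs\fg(q)q^{-m/2})$, by the proof of Lemma \ref{kloo}. So it converges absolutely and is $O(\fs)$. Its Euler factor at $p$ is
\[
\lim_{l\to\infty}p^l\int_{\Z_p^m}\chi_p(y)1_{p^l\mid Q(y)}\,dy=\int_{\Z_p^m}\chi_p\,d\sigma_p.
\]
Hence the series equals $\fS$.
\end{proof}

\section{Proof of main theorems}\label{s7}

\subsection{Proof of Proposition \ref{core} -- Removing the weights}
If $X<4$, the sum is empty and $E\gg1$. The claim then follows from the bound $\fS\ll\fs$, whose proof did not involve $\T$.

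If $X\geq4$, the count for $\Omega^+$ lies between $\CN_{f^-}$ and $\CN_{f^+}$. These are evaluated by Propositions \ref{minor} and \ref{major}, and $\int(f^+-f^-)\,d\sigma_\infty\ll1/X\ll E$ by Lemma \ref{slab}. The part $v_1\leq-1/X$ is treated in the same way. The remaining part of $\Omega$ has measure $O(1/X)$ and contains no point that is counted.\qed

\subsection{Points on the tangent hyperplane}
From now on we use the triple of Lemma \ref{red}. Then $\Delta\asymp1/X$ if $V$ is not split, and otherwise
\begin{equation}\label{Delta}
\Delta\asymp\frac1X+\frac{\log(2+T)}{X_1\cdots X_\nu}+\frac{T^{k-\nu}}{X_1\cdots X_k}.
\end{equation}
For $d=m-2i+2$ with $1\leq i\leq k+1$, restrict $Q$ and $\T$ to the last $d$ variables. Let $\CZ_d$ be the number of integral zeros in $\T[-1,1]^d$.

\begin{lemma}\label{hyp}
If $X\geq1$, then $\CZ_{m-2}\ll T^{m-4}X\Delta$.
\end{lemma}
\begin{proof}
We have $\CZ_{m-2k}=1$. For $i\leq k$, let $\CZ^*_d$ count the zeros with $v_i\neq0$. Then
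\begin{equation}\label{rec}
\CZ_d\ll\CZ_d^*+T^2X_i^{-1}\CZ_{d-2}.
\end{equation}
If $d\geq5$, Proposition \ref{core} with $\chi=1$ and the matrix $4\T$ gives $\CZ_d^*\ll T^{d-2}$.

Suppose that $d\in\{3,4\}$ and $i=k$. We argue as in the simplex lemma of \cite{KS}. The Witt index is one, so non-proportional integral zeros $y,y'$ satisfy $|Q(y+y')|\geq1$. For isotropic unit vectors $s,s'$ we have $|Q(s+s')|=|Q(s-s')|\ll|s-s'|^2$. So the distinct lines spanned by the vectors $\T^{-1}y$ of length $O(1/j)$ are $\gg j/T$ apart. They lie on a compact manifold of dimension $d-2$, so for $j\leq T$ there are $O((T/j)^{d-2})$ of them. A zero with $v_k\neq0$ is $j$ times a primitive zero, for some $j\leq X_k\leq T$. Hence $\CZ_3^*\ll T\log2T$ and $\CZ_4^*\ll T^2$.

Suppose that $d=4$ and $i=k-1$. The zeros with $u_kv_k=0$ number $O(T^4/(X_{k-1}X_k))$. For $j\in\{k-1,k\}$, the number of solutions of $u_jv_j=u_j'v_j'\neq0$ in the box is
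\[
\ll\frac{T^2}{X_j}\sum_{1\leq v,v'\leq X_j}\frac{\gcd(v,v')}{\max(v,v')}\ll T^2\log2T.
\]
Cauchy's inequality gives $\CZ_4\ll T^2\log2T+T^4/(X_{k-1}X_k)$.

Now iterate \eqref{rec}. In the non-split case $m-2k\geq2$, and we get $\CZ_d\ll T^{d-2}$ throughout. In the split case we start from $\CZ_3\ll T\log2T+T^2/X_k$, where $\nu=k-1$, or from the last bound for $\CZ_4$, where $\nu=k-2$. This produces the terms of \eqref{Delta}.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{C}}
For $\Omega\in\mathcal P$ write $\CN(\Omega)=\CN^*+\CN^0$, according as $v_1\neq0$ or $v_1=0$. The sets $C_p$ are invariant under units, so $\chi(jy)=\chi(y)$ for zeros $y$ and $(j,NK)=1$. We remove the condition $p\nmid y$ in Lemma \ref{red}(3) by M\"obius inversion over such $j$.

Apply Proposition \ref{core} to the admissible triples $(\T/j,\chi,Y/j)$. For these, $E$ is replaced by at most $jE$, and $\sum j^{3-m}$ converges. The main terms acquire the factor $\prod_{p\nmid NK}(1-p^{2-m})$, which restricts the local integrals to primitive vectors. A rational similitude preserves $\prod_v\sigma_v$, by the product formula. Since $\fs T^{m-2}\asymp\CV_0$, we obtain
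\begin{equation}\label{off}
\CN^*=\CV(\Omega)+O(\CV_0E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Here $Y\geq1$, so $K\leq T\leq T^2/X$. Fix all coordinates of $y$ except $u_1$. The condition $\chi(y)=1$ confines $u_1$ to $\varphi(K/K')$ classes modulo $K/K'$. Lemma \ref{hyp} therefore gives
\[
\CN^0\ll\CV_0\frac{K'}{\varphi(K')}\Delta.
\]
By \eqref{cons} we have $K'/X\leq1/Y$, so the term $1/X$ of $\Delta$ contributes $O(\CV_0/Y)$. In the split case we also use $X_2\geq\sqrt T$, $X_1\cdots X_k\geq YT^{k-1}$ and $K'/\varphi(K')\ll\log2T$. These show that the other two terms of \eqref{Delta} contribute
\[
\ll\CV_0Y^{-1}T^{(1-\nu)/2}\log2T\ll\CV_0Y^{-1}(1+\epsilon_V\log B).
\]
The theorem follows from \eqref{off} with $\Omega=\Omega_0$, together with \eqref{vol} and $E\leq\CL(Y)/Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The open slabs $j<v_1<j+1$, for $j\in\Z$, contain no integral points. Up to a null set, $O(1+X)$ of them cover the region $s(x)\in[-J,J]^m$. By \eqref{vol}, one of them gives a set $\Omega\in\mathcal P$ with $\CN(\Omega)=0$ and $\CV(\Omega)\gg\CV_0/(1+X)$. This is the lower bound.

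If $B\geq\beta_1$, then $X\geq1$, and Lemma \ref{hyp} gives $\CN^0\ll T^{m-2}\Delta\ll K^\eps\CV_0\Delta$. We also have $\varrho/X\ll\min(\Delta,X^{-1/2})$. If $\Delta\leq X^{-1/4}$, then $\CL(X)\ll\CL(1/\Delta)$. Otherwise $X^{-1/2}\CL(X)\ll\Delta$. In both cases $E\ll K^\eps\Delta\CL(1/\Delta)$, and \eqref{off} and \eqref{vol} complete the proof.
\end{proof}

\appendix
\section{Optimality and rational approximations}

\subsection{Proof of Theorem \ref{B}}
Choose a primitive zero $\lambda\in\Z^m$ and a rational zero $\lambda'$ with $\langle\lambda,\lambda'\rangle=1$. Write $x=t_1\lambda+t_0\lambda'+w$, and let $t_2,\dots,t_n$ be rational coordinates of $w\in\{\lambda,\lambda'\}^\perp$. Thus $\xi=[\lambda']$ and $t_0=\langle x,\lambda\rangle$. If $\epsilon_V=1$, arrange that $F_2$ is proportional to $t_2t_3-t_4^2$ or to $t_2t_3-t_4t_5$. Take $U_0=[-1,1]^{n-1}$, and enlarge $S_0$ so that these coordinates are unimodular outside $S_0$.

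(1) Take $\Lambda_p=[\lambda]$. A counted vector has the form $x=a\lambda+Lz$ with $(a,L)=1$ and $z\in\Z^m$. From $0=F(x)=aL\langle\lambda,z\rangle+L^2F(z)$ we get $L^2\mid t_0$. So $\CN_V$ is constant for $B\in[jL^2,(j+1)L^2)$, while $\mathcal M_V$ varies by the factor $(1+1/j)^{n-1}$.

(2) Keep this $\Lambda$ and $R=R_0$, and let $L$ run through high powers of $\prod_{p\in S_0}p$. By \eqref{Cp}, the counted vectors of height $jL^2$ are
\[
-j^{-1}F(w)\lambda+jL^2\lambda'+Lw,\qquad w\in jLR_0^{-1}U_0,
\]
subject to the following conditions. For $p\in S_0$ we need $w\in\mathcal A_p$ and $F(w)/j\in\Z_p^\times$. For $p\notin S_0$ the vector $(F(w)/j,j,w)$ must be integral and primitive at $p$.

These are congruence conditions on $w$ in a fixed lattice, and they do not depend on $L$. Let $\delta(j)$ be their density. For large $L$, the jump of $\CN_V$ at $B=jL^2$ is $\asymp\delta(j)(jL)^{n-1}\asymp\delta(j)\mathcal M_V$. It therefore suffices to show that $j\delta(j)$ is unbounded.

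By Theorem \ref{A}, some $\delta(j_0)$ is positive. Let $j=j_0l^2$, where $l$ is a product of distinct primes $p\notin S_0$ not dividing $j_0$. If $n=5$, we use only primes modulo which $F_2$ is split. The substitution $w\mapsto lw$ shows that the local densities at $p\nmid l$ are the same as for $j_0$. At $p\mid l$ we count the primitive $w$ with $p^2\mid F(w)$, and the $w=pw'$ with $p\nmid F(w')$. Their density is
\[
\frac{p^2-1}{p^4}+\frac{p-1}{p^4}\quad(n=4),\qquad\frac{p^3+p^2-p-1}{p^5}+O(p^{-4})\quad(n=5).
\]
Hence $j\delta(j)\gg\prod_{p\mid l}(1+1/p)$, which is unbounded by Dirichlet's theorem.

(3) Here $\Gamma=\Z^m$ has minima of orders $1,R,\dots,R,R^2$. For large $R$ the vector in Lemma \ref{red}(4) therefore represents $\xi$, and $v_1=0$ is the hyperplane $t_1=0$. By \eqref{off}, we have $\CN^*\sim\mathcal M_V$.

Let $c>0$ be small. Consider the points with $t$-coordinates $[t_0:0:jz]$, where $z$ is a primitive integral zero of $F_2$, $j|z|\leq cB/R$, and $t_0\in[cB,2cB]$ is an integer coprime to $j\geq1$. They are distinct and are counted by $\CN^0$. By the Veronese and Segre parametrisations, the number of $z$ with $|z|\leq\rho$ is $\gg\rho$ if $n=4$, and $\gg\rho^2\log\rho$ if $n=5$. In the first case we sum over $j\leq\sqrt{B/R}$, and in the second we take $j=1$. This gives
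\[
\CN^0\gg B(B/R)^{n-3}\log B\asymp\mathcal M_V\,\frac{R^2\log B}B\gg\mathcal M_V.\qquad\qed
\]

\subsection{Proof of Corollary \ref{D}}
Let $\dist_v$ be the usual projective distance. Suppose that, for some $0<\alpha<1$,
\begin{equation}\label{dio}
\prod_{v\in S}\dist_v(P,\xi_v)\gg H(P)^{-1/\alpha}\qquad\text{for all }P\in V(\Q).
\end{equation}
Take $x$ from Lemma \ref{red}(4). Let $j=\gcd(x)$, $P=[x]$ and $\eta=LR/\beta_1$. Since $x\in\Gamma$ and $\|x\|_R\asymp\eta LR$, we have
\[
\prod_{p\in S}\dist_p(P,\xi_p)\leq\frac jL,\qquad\dist_\infty(P,\xi)\ll\frac{\eta L}{jH(P)},\qquad H(P)\ll\eta LR.
\]
So $\eta\gg H(P)^{1-1/\alpha}\gg(\eta LR)^{1-1/\alpha}$, that is, $\beta_1\ll(LR)^{2-\alpha}$. By Theorem \ref{C}, it now suffices to verify \eqref{dio} for every $\alpha<1$.

For given $P$, the centres with $\prod_v\dist_v(P,\xi_v)\leq\rho$ have measure $O(\rho^{n-1-\eps})$. There are $O(B^{n-1})$ points of height at most $B$. So \eqref{dio} holds for almost every centre, by the Borel--Cantelli lemma.

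For algebraic centres we use the subspace theorem of Schmidt and Schlickewei \cite[\S7.2]{BG}, in the following form. For each $v\in S$, take $d$ independent linear forms $\ell_{v,i}$ in $d$ variables with algebraic coefficients. Then the integral solutions of $\prod_{v,i}|\ell_{v,i}(x)|_v\ll|x|^{-\eps}$ lie in finitely many proper rational subspaces.

Write $\rho_v=\dist_v(P,\xi_v)$, which is non-zero. Suppose that $\prod_v\rho_v\leq H(P)^{-1/\alpha}$ for infinitely many $P=[x]$, with $x$ primitive. Let $\mathcal W$ be a rational subspace of least dimension $d$ containing infinitely many of them. At each $v$ choose algebraic coordinates $t$ over $\Q_v$, adapted to $\xi_v$ as in the introduction. On the cone we have
\[
|t_0|_v\ll|x|_v,\qquad|t_1|_v\ll\rho_v^2|x|_v,\qquad|t_i|_v\ll\rho_v|x|_v\quad(i\geq2).
\]
If $\xi_v$ does not lie in $\mathcal W$, choose $d$ of the forms $t_1,\dots,t_n$ which are independent on $\mathcal W$. If $\xi_v$ lies in $\mathcal W$, then $t_1$ is non-zero on $\mathcal W$. Indeed, otherwise $\xi_v$ would lie in the rational totally isotropic space $\mathcal W\cap\mathcal W^\perp$. In this case choose $d$ independent coordinates including $t_1$.

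In both cases the product of the chosen forms is $O(\rho_v^d|x|_v^d)$. The product over $S$ is thus $O(H(P)^{d(1-1/\alpha)})$, and the subspace theorem contradicts the minimality of $\mathcal W$. Hence \eqref{dio} holds.\qed

\end{document}
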